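# A short proof of differentiable approximation for maps into semialgebraic sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** A continuous map between compact semialgebraic sets is a uniform limit of semialgebraic $C^\nu$ maps with the same target, for every finite $\nu$. The known proofs rest on triangulations that are differentiable up to the boundary of each simplex. We give a short proof from textbook facts, using neither such triangulations nor resolution of singularities. The main step is an induction on the dimension of the source in which the target changes.

## 1. Introduction

**Theorem 1.** *Let $S\subset\mathbb R^m$ and $T\subset\mathbb R^n$ be compact semialgebraic sets, $f:S\to T$ a continuous map, $\nu\ge1$ an integer and $\varepsilon>0$. Then there are an open semialgebraic neighbourhood $U$ of $S$ in $\mathbb R^m$ and a semialgebraic $C^\nu$ map $g:U\to\mathbb R^n$ such that*
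$$g(U)\subset T\qquad\text{and}\qquad |g-f|<\varepsilon\ \text{ on }S.$$

Write $\mathcal S^0(S,T)$ for the continuous semialgebraic maps $S\to T$, and $\mathcal S^\nu(S,T)$ for those that have a semialgebraic $C^\nu$ extension to a neighbourhood of $S$. Applying Theorem 1 with the compact target $f(S)$ gives:

**Corollary.** *If $S$ is a compact semialgebraic set and $T$ is any semialgebraic set, then $\mathcal S^\nu(S,T)$ is dense in $\mathcal S^0(S,T)$ for every integer $\nu\geq 1$. The approximations $g$ of $f$ can be chosen with $g(S)\subset f(S)$.*

### Previous results

Fernando and Ghiloni [FG] proved the Corollary for $\nu=1$, using the $C^1$ triangulation theorem of Ohmoto and Shiota [OS] (see also [CP]). For $\nu\ge2$ they proved density in two cases:

- $T$ is compact and locally $C^\nu$ semialgebraically equivalent to a polyhedron. Here they use a triangulation theorem of Shiota.
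- $T$ is an open semialgebraic subset of a Nash set. Here they use Hironaka's desingularization and a construction of weak retractions.

The Corollary contains all three of these theorems.

Approximation for all $\nu$ and all targets is due to Pawłucki [P]. In a 47-page paper he constructs *strict $C^\nu$ triangulations*, that is, triangulating homeomorphisms that are globally $C^\nu$. These reduce the problem to the polyhedral case of [FG]. Carbone [C1, C2] used them to arrange in addition that $g(S)=f(S)$ for definable $f$. Every proof I know for arbitrary targets, even with $\nu=1$, goes through a strict triangulation theorem.

### What is new

The contribution is the proof. We show that the differentiable *homeomorphism* from a polyhedron can be replaced by an arbitrary differentiable *surjection* from a disjoint union of cubes. No injectivity is needed, and no compatibility between the cubes.

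From now on $\nu$ is fixed, and **smooth** means semialgebraic and $C^\nu$ on an open semialgebraic subset of a Euclidean space.

**Proposition 2.** *For every compact semialgebraic set $T$ there are an open semialgebraic set $\Omega\subset\mathbb R^d$, a compact semialgebraic set $K\subset\Omega$ and a smooth map $p:\Omega\to T$ with $p(K)=T$.*

This is a weak form of the classical Yomdin–Gromov lemma [Y, G]. So that nothing is hidden, §4 proves it in full by a shortened version of the argument of Gromov and Binyamini–Novikov [BN].

The new step is §3. After a small perturbation, $f$ lifts through $p$ on each simplex of $S$. Each lift has a Euclidean target, so it is easy to smooth. The difficulty is that the smoothed lifts must still have the same image under $p$ where simplices meet. But this is a semialgebraic condition on the tuple of lifts, imposed along a set of smaller dimension. Meeting it is therefore an instance of Theorem 1 with a smaller source and a different target.

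The perturbation uses two known devices: the fibred join, used in real geometry by Gabrielov–Vorobjov–Zell [GVZ] and Basu–Zell [BZ], and a lifting lemma in the style of Smale [S] and Lacher [L], proved in §2. The same induction also gives $C^\infty$ approximation for compact subanalytic sets (§5).

### Facts used

Besides the Weierstrass approximation theorem, we use the following standard facts. For (F1)–(F3) see [D, Chapters 3, 4, 6–8].

**(F1) Triangulation.** A compact semialgebraic set is semialgebraically homeomorphic to a finite simplicial complex, with a given closed semialgebraic subset corresponding to a subcomplex. The simplices can be taken arbitrarily small. The subset has arbitrarily small open neighbourhoods that deformation retract onto it.

**(F2) Cells.** Finitely many semialgebraic sets can be partitioned compatibly into finitely many $C^r$ cells on which finitely many given semialgebraic maps are $C^r$. A bounded open cell has the form
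$$\{(a,t):a\in B,\ \alpha(a)<t<\beta(a)\},$$
where $B$ is an open cell and $\alpha,\beta$ are bounded semialgebraic $C^r$ functions. A $d$-dimensional cell is, after a permutation of coordinates, a $C^r$ graph over an open cell of $\mathbb R^d$. Semialgebraic maps do not raise dimension. The members of a semialgebraic family of functions of one variable are piecewise $C^1$ and monotone, with a uniformly bounded number of pieces.

**(F3) Choice.** From a semialgebraic family of nonempty sets one can choose a point depending semialgebraically on the parameter.

**(F4) Joins.** The join of $k+1$ nonempty compact polyhedra is $(k-1)$-connected [M, Lemma 2.3]. Here $(-1)$-connected means nonempty.

We also need cut-off functions. If $C\subset V\subset\mathbb R^m$ with $C$ compact and $V$ open, there is a smooth $\theta:\mathbb R^m\to[0,1]$ that equals $1$ near $C$ and has compact support in $V$. To construct it, take a finite positive combination $\varphi$ of functions $\max(0,\rho^2-|x-c|^2)^{\nu+1}$ supported in $V$, with $\varphi>1$ on $C$. Then put $\theta=1-\max(0,1-\varphi)^{\nu+1}$.

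## 2. Approximate lifting

**Lemma 3.** *Let $q:J\to T$ be a continuous semialgebraic surjection of compact semialgebraic sets whose fibres are $(k-1)$-connected. Let $S$ be a compact semialgebraic set of dimension at most $k$. For every continuous $f:S\to T$ and every $\varepsilon>0$ there is a continuous $F:S\to J$ with $|q\circ F-f|<\varepsilon$.*

*Proof.* Put $J(y,\rho)=\{z\in J:|q(z)-y|<\rho\}$. We first show:

$(*)$ For every $\rho>0$ there is $\delta(\rho)\in(0,\rho)$ such that, for each $y\in T$, some $(k-1)$-connected set $V$ satisfies $J(y,2\delta(\rho))\subset V\subset J(y,\rho)$.

By (F1), each fibre $q^{-1}(b)$ has a $(k-1)$-connected open neighbourhood $V_b\subset J(b,\rho/2)$. The sets $O_b=T\setminus q(J\setminus V_b)$ form an open cover of $T$. By Lebesgue's lemma there is $\delta\in(0,\rho)$ such that, for each $y\in T$, the ball in $T$ of radius $2\delta$ about $y$ lies in some $O_b$. Then $J(y,2\delta)\subset V_b$. Since $V_b$ contains a point over $y$, we have $|y-b|<\rho/2$, and so $V_b\subset J(y,\rho)$. This proves $(*)$.

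Put $\rho_k=\varepsilon/2$ and $\rho_{i-1}=\delta(\rho_i)$ for $i=k,\dots,1$. Triangulate $S$ so that $\operatorname{diam}f(\sigma)<\rho_0$ for every closed simplex $\sigma$, and pick $y_\sigma\in f(\sigma)$. We define $F$ skeleton by skeleton so that
$$F(\sigma)\subset J(y_\sigma,\rho_{\dim\sigma}).$$
Send a vertex $\sigma$ to any point over $y_\sigma$. If $\dim\sigma=i\ge1$, the map already defined sends the $(i-1)$-sphere $\partial\sigma$ into
$$J(y_\sigma,\rho_{i-1}+\rho_0)\subset J(y_\sigma,2\rho_{i-1}).$$
By $(*)$ it extends to a continuous map $\sigma\to J(y_\sigma,\rho_i)$. In the end, $|q\circ F-f|<\rho_k+\rho_0\le\varepsilon$. ∎

## 3. Proof of Theorem 1

We use induction on $k=\dim S$, **for all targets at once**. The case $S=\varnothing$ is trivial, so let $k\ge0$. Take $p:\Omega\to T$ and $K$ from Proposition 2. Since $K$ is compact, there is $\eta>0$ such that
$$u\in K,\quad |w-u|<\eta\quad\Longrightarrow\quad w\in\Omega,\quad |p(w)-p(u)|<\varepsilon/2. \tag{1}$$

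**Step 1: lift to the fibred join.** Let $J$ be the set of all points
$$(y;\ \lambda_0,\dots,\lambda_k;\ \lambda_0u_0,\dots,\lambda_ku_k)$$
where $\lambda_i\ge0$, $\sum\lambda_i=1$, $u_i\in K$ and $p(u_0)=\dots=p(u_k)=y$. It is a polynomial image of a compact semialgebraic set, so it is compact and semialgebraic. Every point $(y,\lambda,v)\in J$ satisfies
$$\lambda_i>0\quad\Longrightarrow\quad v_i/\lambda_i\in K,\quad p(v_i/\lambda_i)=y. \tag{2}$$

The fibre of the projection $J\to T$ over $y$ is the join of $k+1$ copies of the nonempty compact semialgebraic set $K\cap p^{-1}(y)$. By (F1) and (F4), it is $(k-1)$-connected. Lemma 3 therefore gives a continuous map
$$F=(y,\lambda,v):S\to J\qquad\text{with}\qquad |y-f|<\varepsilon/2.$$
It remains to approximate the map $y:S\to T$ within $\varepsilon/2$.

Triangulate $S$ so finely that each closed $k$-simplex $\sigma$ lies in one of the open sets $\{\lambda_i>0\}$, say for $i=i(\sigma)$. By (2), the continuous map $u_\sigma=v_i/\lambda_i:\sigma\to K$ satisfies $p\circ u_\sigma=y$.

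**Step 2: apply the induction hypothesis with target $J$.** Let $A$ be the union of the simplices of dimension less than $k$. By induction, $F|_A:A\to J$ can be approximated arbitrarily well by a smooth map
$$F'=(y',\lambda',v'):U'\to J,$$
where $U'$ is a neighbourhood of $A$ in $\mathbb R^m$. For a $k$-simplex $\sigma$ and $i=i(\sigma)$, put $u'_\sigma=v'_i/\lambda'_i$. This map is smooth on the open set $\{\lambda'_i>0\}\subset U'$. Because $F'$ takes its values in $J$, (2) gives
$$p\circ u'_\sigma=y'\quad\text{on }\{\lambda_i'>0\}. \tag{3}$$
Choose $F'$ so close to $F$ on $A$ that:

- $|y'-y|<\varepsilon/2$ on $A$;
- for every $k$-simplex $\sigma$, the map $u'_\sigma$ is defined on $\partial\sigma$ and $|u'_\sigma-u_\sigma|<\eta$ there.

**Step 3: fill in each $k$-simplex $\sigma$.** Choose an open neighbourhood $V$ of $\partial\sigma$ in $\mathbb R^m$, contained in the domain of $u_\sigma'$, with $|u'_\sigma-u_\sigma|<\eta$ on $V\cap\sigma$. Let $\theta$ be a cut-off function equal to $1$ near $\partial\sigma$ and supported in $V$. Let $P$ be a polynomial map with $|P-u_\sigma|<\eta$ on $\sigma$. Then
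$$w=\theta\,u'_\sigma+(1-\theta)P$$
is smooth on $\mathbb R^m$, and $|w-u_\sigma|<\eta$ on $\sigma$.

By (1), $g_\sigma=p\circ w$ is a smooth map from the neighbourhood $w^{-1}(\Omega)$ of $\sigma$ into $T$, and $|g_\sigma-y|<\varepsilon/2$ on $\sigma$. By (3), $g_\sigma=y'$ on a neighbourhood of $\partial\sigma$ in $\mathbb R^m$.

**Step 4: glue.** Put $g_A=y'$. The set $A$ and the $k$-simplices form a finite compact cover of $S$, and a $k$-simplex meets the other members only in its boundary. So for distinct members $C$ and $D$, the maps $g_C$ and $g_D$ both equal $y'$ on a neighbourhood of $C\cap D$ in $\mathbb R^m$.

Let $C^\rho$ be the open $\rho$-neighbourhood of $C$, which is semialgebraic. By compactness, for small $\rho$ each $g_C$ is defined on $C^\rho$, and $g_C=g_D$ on $C^\rho\cap D^\rho$. These maps therefore define a smooth map $g:\bigcup_C C^\rho\to T$. On $S$ we have $|g-y|<\varepsilon/2$, hence $|g-f|<\varepsilon$. ∎

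## 4. Proof of Proposition 2

This section is independent of §§2–3. All sets and maps in it are semialgebraic, and $r=\nu+1\ge2$.

The choice of near-maximizing curves and the quadratic substitution below come from [G, BN]. The argument is shorter here because we first bound derivatives on arbitrary open sets, discarding sets of smaller dimension, and pass to cubes only at the end.

**Lemma 4.** *Let $W\subset\mathbb R^e\times\mathbb R\times\mathbb R^l$ be bounded and open, with coordinates $(a,t,x)$, and let $D$ be its projection to the $(a,t)$-space. Let $H$ be a vector-valued $C^1$ map on $W$ such that $H$ and $\partial_xH$ are bounded. Then, up to a set of dimension at most $e$, the set $D$ is a finite union of open cells $E$, each carrying a bounded $C^r$ function $h(a,t)$ such that:*

- *$\partial_th\ge1$, and $\partial_t^2h$ has constant sign (possibly zero);*
- *$|\partial_tH|\le C\,\partial_th$ on the part of $W$ over $E$, for some constant $C$.*

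*Proof.* For $(a,t)\in D$ let
$$M(a,t)=\sup\{|\partial_tH(a,t,x)|:(a,t,x)\in W\}\in[0,\infty].$$
For $N\in(0,\infty]$ put $M_N=\min(M,N)$. Wherever $M_N$ is finite, use (F3) to choose $\gamma_N(a,t)$, semialgebraically in $(N,a,t)$, with
$$(a,t,\gamma_N)\in W,\qquad |\partial_tH(a,t,\gamma_N)|\ge M_N/2.$$
The maps $c_N(a,t)=(t,\gamma_N,H(a,t,\gamma_N))$ are bounded independently of $N$. Wherever $\partial_tc_N$ exists, the chain rule gives
$$M_N\le2\Big|\frac{d}{dt}\big[H(a,t,\gamma_N)\big]-\partial_xH\cdot\partial_t\gamma_N\Big|\le C_0|\partial_tc_N|, \tag{4}$$
where $C_0$ depends only on the bound for $\partial_xH$.

For finite $N$, the components of $c_N(a,\cdot)$ are uniformly bounded and, by (F2), have a uniformly bounded number of monotone pieces. So (4) bounds $\int M_N(a,t)\,dt$ independently of $N$. By monotone convergence, $M(a,\cdot)$ is integrable for each $a$. The semialgebraic set $\{t:M(a,t)=\infty\}$ is therefore finite, and $\dim\{M=\infty\}\le e$.

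Thus $c_\infty$ is defined on $D$ outside a set of dimension at most $e$. Decompose its domain so that on each open cell $c_\infty$ is $C^r$, one fixed component $h$ of $c_\infty$ has the largest $|\partial_th|$, and $\partial_th$ and $\partial_t^2h$ have constant signs. Since $t$ is a component, $|\partial_th|\ge1$. Replace $h$ by $-h$ if necessary, and apply (4) with $N=\infty$. ∎

Let $X$ be a bounded set of dimension at most $d$, where $d\ge1$. A *patch* is a $C^r$ map $G:W\to X$ with $W\subset\mathbb R^d$ bounded and open. Finitely many patches *almost cover* $X$ if their images cover $X$ up to a set of dimension less than $d$.

**Lemma 5.** *The set $X$ is almost covered by patches whose derivatives of order at most $r$ are bounded.*

*Proof.* The $d$-dimensional cells of $X$ give an almost cover by patches. We still have an almost cover if we split a domain into finitely many open pieces, discarding a set of dimension less than $d$. The same holds if we reparametrize a patch by a $C^r$ diffeomorphism of bounded open sets.

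We treat the variables one at a time, from last to first. Write them as $(a,t,x)$, where $x$ lists those already treated and $t$ is the next one. For $0\le j\le r$ consider the property
$$(P_j)\qquad \partial_t^i\partial_x^\mu G\ \text{ is bounded whenever } i\le j\text{ and }i+|\mu|\le r.$$
At the start $x$ is empty, and $(P_0)$ holds because $X$ is bounded. Property $(P_r)$ for one variable is $(P_0)$ for the next, and for the final variable it is the assertion of the lemma. So it suffices to replace a patch $G$ satisfying $(P_j)$, with $j<r$, by patches satisfying $(P_{j+1})$.

By $(P_j)$, Lemma 4 applies to
$$H=(\partial_t^j\partial_x^\mu G)_{|\mu|\le r-j-1}.$$
Split $W$ into its parts over the resulting cells $E=\{a\in B,\ \alpha(a)<t<\beta(a)\}$. On each part we replace $t$ by a new variable $s$, and call the new patch $\widetilde G(a,s,x)$. The substitution does not involve $x$, so the derivatives in $x$ alone stay bounded.

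*Case $j=0$.* Take $s=h(a,t)$. This is a $C^r$ change of variables with bounded image, since $\partial_t h\geq 1$ and $h$ is bounded. For $|\mu|\le r-1$,
$$\partial_s\partial_x^\mu\widetilde G=(\partial_t\partial_x^\mu G)/\partial_th$$
is bounded by Lemma 4. This gives $(P_1)$.

*Case $j\ge1$.* If $\partial_t^2h\le0$, then
$$(t-\alpha(a))\,\partial_th(a,t)\le\int_{\alpha(a)}^t\partial_th(a,\tau)\,d\tau\le2\sup|h|,$$
and we substitute $t=\alpha(a)+s^2$ with $s>0$. Otherwise $(\beta(a)-t)\,\partial_th$ is bounded in the same way, and we substitute $t=\beta(a)-s^2$ with $s>0$. In both cases $s$ and $s^2|\partial_tH|$ are bounded. By the chain rule,
$$\partial_s^i\partial_x^\mu\widetilde G=(\pm2s)^i\,\partial_t^i\partial_x^\mu G+\sum_{b<i}Q_{ib}(s)\,\partial_t^b\partial_x^\mu G$$
for certain polynomials $Q_{ib}$. Let $i\le j+1$ and $i+|\mu|\le r$. All terms are bounded by $(P_j)$, except the first when $i=j+1$. Since $j+1\ge2$, that term is at most a constant times $s^2|\partial_tH|$. This gives $(P_{j+1})$. ∎

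Call a $C^r$ map on $(0,1)^d$ a *$d$-chart* if its derivatives of order at most $r$ are bounded.

**Lemma 6 (Yomdin–Gromov).** *A bounded set $X$ of dimension at most $d$ is a finite union of images of $d$-charts.*

*Proof.* We use induction on $d$. For $d=0$ the set is finite. For $d\ge1$, sets of dimension less than $d$ are handled by induction, adding a dummy variable. By Lemma 5 and (F2), it remains to treat $G(W)$, where $G$ is a patch with bounded derivatives and
$$W=\{(a,t):a\in B,\ \alpha(a)<t<\beta(a)\}$$
is an open cell.

The graph of $(\alpha,\beta)$ over $B$ is bounded and has dimension $d-1$. By induction it is a finite union of images of $(d-1)$-charts $(\phi,\alpha\circ\phi,\beta\circ\phi)$. The maps
$$(z,s)\longmapsto G\big(\phi(z),\ (1-s)\,\alpha(\phi(z))+s\,\beta(\phi(z))\big)$$
are $d$-charts by the chain rule, and the union of their images is $G(W)$. ∎

*Proof of Proposition 2.* Write $T$ as a finite union of images of $d$-charts $\psi$, with $d\ge1$. The derivatives of $\psi$ of order at most $\nu=r-1$ are Lipschitz, so they extend continuously to $[0,1]^d$. The extension $\bar\psi$ of $\psi$ is semialgebraic, and it takes its values in $T$ because $T$ is closed.

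The polynomial $\chi(s)=(1-s^2)^2$ maps both $[0,1]$ and $I=(-\frac13,\frac43)$ onto $[0,1]$. Put
$$p_\psi(s_1,\dots,s_d)=\bar\psi(\chi(s_1),\dots,\chi(s_d)),\qquad s\in I^d.$$
This map is $C^\nu$. Indeed, replacing $\chi$ by $\delta+(1-2\delta)\chi$ gives $C^\nu$ maps that tend to $p_\psi$ as $\delta\downarrow0$, and by the chain rule their derivatives of order at most $\nu$ converge uniformly.

Moreover $p_\psi(I^d)\subset T$, and $p_\psi([0,1]^d)$ contains the image of $\psi$. Let $\Omega$ be a union of disjoint translates of $I^d$, one for each $\psi$. Let $K$ be the union of the corresponding translates of $[0,1]^d$, and let $p$ be given by the maps $p_\psi$. ∎

This completes the proof of Theorem 1.

## 5. Two extensions

Facts (F1)–(F3) hold in every o-minimal expansion of the real field [D]. So Theorem 1 and its proof remain valid with "definable" in place of "semialgebraic".

The argument of §3 also loses no derivatives, which gives the following.

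**Theorem 7.** *Let $S\subset\mathbb R^m$ and $T\subset\mathbb R^n$ be compact subanalytic sets. Every continuous map $S\to T$ is a uniform limit on $S$ of $C^\infty$ maps from open neighbourhoods of $S$ into $T$.*

The approximating maps are not claimed to be subanalytic.

*Proof.* The uniformization theorem [BM, Theorem 0.1] states that a closed subanalytic set is the image of a real analytic manifold under a proper analytic map. For $T$ this manifold is compact. Cover it by finitely many closed coordinate cubes, each contained in a larger open one. This gives $p:\Omega\to T$ and $K$ as in Proposition 2, except that $p$ is analytic instead of semialgebraic.

The set $J$ of §3 is then compact and subanalytic. Fact (F1) holds for compact subanalytic sets, since they are definable in the o-minimal structure $\mathbb R_{\rm an}$. Now repeat §§2–3 for compact subanalytic sets, with "smooth" meaning $C^\infty$ and with $C^\infty$ cut-off functions. ∎

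I do not know an earlier proof of Theorem 7 in all dimensions. For strict $C^\infty$ triangulations in low dimensions, see [FGP]. The present method concerns approximation only: it does not reprove Pawłucki's triangulation theorem or Carbone's refinement $g(S)=f(S)$.
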